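\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Dimh}{\operatorname{Dim}_{\mathrm H}}
\newcommand{\Dimum}{\operatorname{Dim}_{\mathrm{UM}}}
\newcommand{\Den}{\operatorname{Den}_{\log}}
\newcommand{\pix}{\operatorname{pix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
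\title[L\'evy sojourn inside moving boundaries]{Sojourn of arbitrary L\'evy processes inside moving boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Macroscopic Hausdorff dimension, mass dimension, L\'evy process, rate of escape, fractional Brownian motion, sojourn sets}

\begin{abstract}
Consider the times $t$ at which a L\'evy process in $\R^d$ is within distance $\ph(t)$ of the origin. We compute the macroscopic Hausdorff dimension and the upper mass dimension of this set by integral tests, for every L\'evy process and every non-decreasing doubling function $\ph(t)=O(\sqrt t)$. The exponent $1/2$ cannot be increased. For Brownian and fractional Brownian motion, we obtain closed formulas for every non-decreasing $\ph$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_t:t\ge0\}$ be a L\'evy process in $\R^d$, with c\`adl\`ag paths and $X_0=0$. By a \emph{boundary} we mean a non-decreasing function $\ph:\R^+\to(0,\infty)$. Its sojourn set is
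\[
E(\ph)=\{t\ge0:|X_t|\le\ph(t)\}.
\]
The boundary is \emph{doubling} if, for some $\kappa\ge2$, one has $\ph(2t)\le\kappa\ph(t)$ for all $t\ge1$. The basic examples are $\ph_\ga(t)=(t\vee1)^\ga$, and we write $E_\ga=E(\ph_\ga)$. Two questions have been studied about these sets at infinity.

\medskip
\noindent$\bullet$ Is $E(\ph)$ bounded? This is the problem of the rate of escape. Kesten \cite{Kesten} described the limit points of normalized random walks by series tests. Further results are due to Erickson \cite{Erickson}, Griffin \cite{Griffin}, Pruitt \cite{Pruitt} and Khoshnevisan \cite{Kh97}.

\medskip
\noindent$\bullet$ How large is $E(\ph)$? Seuret and Yang \cite{SY} answered this for real Brownian motion and power boundaries, using the large scale dimensions of Barlow and Taylor \cite{BT} (see Section \ref{sec:prelim}). They proved that, almost surely,
\begin{equation}\label{eq:SY}
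\Dimh E_\ga=\begin{cases}\frac12&\text{if }0\le\ga<\frac12,\\1&\text{if }\ga=\frac12,\end{cases}
\qquad \Dimum E_\ga=\Den E_\ga=\tfrac12+\ga,
\end{equation}
and asked for extensions to general L\'evy and Gaussian processes.

\medskip
Nourdin, Peccati and Seuret \cite{NPS} treated fractional Brownian motion of index $H$, with $\ga<H$. Daw \cite{Daw} studied its level sets, and Daw and Kerchev \cite{DK} considered the Rosenblatt process. All these processes are self-similar, and the boundaries are powers. Without self-similarity, formulas are known for the \emph{range} of a transient random walk or L\'evy process \cite{GKKR,KX}, and for the level sets of centered walks with finite variance \cite{Kh94}.

\medskip
We solve the L\'evy problem with no assumption on the process, for a class of boundaries that contains the whole range of \eqref{eq:SY}. Set
\[
G(t,r)=\int_0^t\PP(|X_s|\le r)\,ds
\]
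and, for $\rho\ge0$ and $t\ge1$,
\[
K^\rH_\rho(t,r)=\int_0^t\Big(\frac t{s\vee1}\Big)^\rho\,\PP(|X_s|\le r)\,ds,\qquad K^\rM_\rho(t,r)=t^\rho+G(t,r).
\]
For $*\in\{\rH,\rM\}$, define
\[
I^*_\rho(\ph)=\int_1^\infty\frac{\PP(|X_t|\le\ph(t))}{K^*_\rho(t,\ph(t))}\,dt,\qquad
\Delta_*(\ph)=\inf\{\rho>0:I^*_\rho(\ph)<\infty\}.
\]

\begin{theorem}\label{main}
Let $X$ be any L\'evy process in $\R^d$, and let $\ph$ be a doubling boundary with $\ph(t)=O(\sqrt t)$ as $t\to\infty$. Almost surely,
\begin{align}
\Dimh E(\ph)&=\Delta_\rH(\ph),\label{eq:H}\\
\Dimum E(\ph)&=\Den E(\ph)=\Delta_\rM(\ph),\label{eq:M}\\
\liminf_{t\to\infty}\frac{|X_t|}{\ph(t)}&=\begin{cases}0&\text{if }I^\rM_0(\ph)=\infty,\\ \infty&\text{if }I^\rM_0(\ph)<\infty.\end{cases}\label{eq:esc}
\end{align}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item No moment, symmetry, scaling or density is assumed, and the tests involve only the laws of the variables $|X_t|$.
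\item Almost surely, \eqref{eq:H} and \eqref{eq:M} hold for all $\ph_\ga$, $\ga\in[0,\frac12]$, at once. Indeed, the dimensions are monotone in $\ga$, so it suffices to treat a countable dense set containing the endpoints and the jumps of $\ga\mapsto\Delta_*(\ph_\ga)$.
\item The main difficulty is to show that the tests do not change when $\ph$ is multiplied by a constant. A process with drift and rare large jumps can come back near the origin and narrowly miss it. We show that such near misses at different scales are negatively correlated, so that positivity of a variance limits their number.
\item For real random walks and $\ga<\frac12$, the dichotomy in \eqref{eq:esc} goes back to Kesten \cite{Kesten}. We have not found it in the literature at the scale $\sqrt t$ for general processes.
\end{itemize}
\end{remark}

Our second result concerns faster boundaries. It shows in particular that the exponent $\frac12$ in Theorem \ref{main} is optimal.

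\begin{theorem}\label{main2}\
\begin{enumerate}
\item[(i)] If $X$ is symmetric, then \eqref{eq:H}--\eqref{eq:esc} hold for every doubling boundary.
\item[(ii)] For any $X$, \eqref{eq:H} and \eqref{eq:M} hold for $\ph=\ph_\ga$ for all but countably many $\ga>\frac12$.
\item[(iii)] For each $\ga\in(\frac12,1)$, there is a L\'evy process in $\R^2$ for which \eqref{eq:M} and \eqref{eq:esc} fail with $\ph=\ph_\ga$.
\end{enumerate}
\end{theorem}

For Brownian motion the doubling condition can be dropped, by an argument that also covers the setting of \cite{NPS}.

\begin{theorem}\label{main3}
Let $E(\ph)$ be the sojourn set of a real fractional Brownian motion of index $H\in(0,1)$, where $\ph$ is any boundary. Put $\e(t)=1\wedge t^{-H}\ph(t)$ and
\[
q=\inf\Big\{s>0:\int_1^\infty\e(t)^s\,\frac{dt}t<\infty\Big\}\in[0,\infty].
\]
Almost surely, $\Dimh E(\ph)=1-H+H(q\wedge1)$ and
\[
\Dimum E(\ph)=\Den E(\ph)=1+\limsup_{t\to\infty}\frac{\log\e(t)}{\log t}.
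\]
\end{theorem}

Thus the jump in \eqref{eq:SY} is filled in on a logarithmic scale. For Brownian motion and $\ph(t)\sim\sqrt t\,(\log t)^{-a}$, the Hausdorff dimension is $\frac12+\frac1{2a}$ if $a\ge1$, and $1$ if $0\le a\le1$.

\medskip
Section \ref{sec:prelim} contains definitions and general estimates. Theorems \ref{main}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:main}, \ref{sec:main2} and \ref{sec:main3}.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $C$ for a positive finite constant that may vary. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$. Filtrations are augmented in the usual way.

\subsection{Macroscopic dimensions}
For $n\ge1$, let $\cS_n=[2^{n-1},2^n)$. For $E\subset\R^+$, let $\pix_n(E)$ be the number of intervals $[k,k+1)\subset\cS_n$, $k$ an integer, that meet $E$. Let
\[
\nu^n_\rho(E)=\inf\sum_i\big(2^{-n}|Q_i|\big)^\rho\le1,
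\]
the infimum being over finite covers of $E\cap\cS_n$ by nonempty intervals $Q_i=[a_i,b_i)\subset\cS_n$ with integer endpoints.

\begin{definition}
The macroscopic Hausdorff dimension, upper mass dimension and logarithmic density of $E$ are
\begin{gather*}
\Dimh E=\inf\Big\{\rho>0:\sum_n\nu^n_\rho(E)<\infty\Big\},\\
\Dimum E=\limsup_n\frac{\log_2^+\pix_n(E)}n,\qquad \Den E=\limsup_n\frac{\log_2^+|E\cap\cS_n|}n.
\end{gather*}
\end{definition}

For sets of positive measure, such as $E(\ph)$, these agree with the definitions in \cite{SY}. They ignore bounded subsets, and $\Den E\le\Dimum E$. We use the following form of the energy method; see \cite{DS} for the macroscopic potential theory.

\begin{lemma}\label{lem:energy}
For every Borel set $E$,
\[
|E\cap\cS_n|^2\le\nu^n_\rho(E)\iint_{(E\cap\cS_n)^2}\Big(\frac{2^n}{|t-s|\vee1}\Big)^\rho ds\,dt .
\]
\end{lemma}

\begin{proof}
Given a cover $(Q_i)$, split $E\cap\cS_n$ into disjoint Borel sets $E_i\subset Q_i$. The double integral is at least $\sum_i|E_i|^2(2^n/|Q_i|)^\rho$. Now apply the Cauchy--Schwarz inequality to $\sum_i|E_i|$.
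\end{proof}

\subsection{Sojourn and hitting estimates}
Put $m_n(r)=\int_{\cS_n}\PP(|X_t|\le r)\,dt$. The next estimates are classical in the spirit of Chung and Fuchs; compare \cite[Section 3]{KX}.

\begin{lemma}\label{lem:G}
Let $t,r>0$. The constant $C$ below depends only on $d$.
\begin{enumerate}
\item[(a)] For all $x\in\R^d$, $\int_0^t\PP(|X_s-x|\le r)\,ds\le G(t,2r)$.
\item[(b)] $G(2t,2r)\le CG(t,r)$. Moreover, if $w\ge0$ is non-increasing, then
\[
\int_0^\infty w(s)\PP(|X_s|\le2r)\,ds\le C\int_0^\infty w(s)\PP(|X_s|\le r)\,ds.
\]
\item[(c)] For $a\ge0$, $\displaystyle G(t,r)\,\PP\big(\exists s\in[a,a+t):|X_s|\le r\big)\le\int_a^{a+2t}\PP(|X_s|\le2r)\,ds$.
\item[(d)] If $E=\{s\in\cS_n:|X_s|\le r\}$ and $k\ge0$ is Borel, then
\[
\E\iint_{E^2}k(|s-s'|)\,ds\,ds'\le2m_n(r)\int_0^{2^n}k(u)\PP(|X_u|\le2r)\,du.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the strong Markov property at the first entrance in the ball. Covering a ball of radius $2r$ by $C$ balls of radius $r/2$ then gives $G(t,2r)\le CG(t,r)$. The Markov property at time $t$ and (a) give $G(2t,r)\le G(t,r)+G(t,2r)$. This proves (b), since $w$ is a mixture of functions $\ind_{[0,t]}$. For (c), stop at the first $s\ge a$ with $|X_s|\le r$. Afterwards, $|X|\le2r$ whenever the increment since that time has norm at most $r$. Finally, (d) follows from the independence of increments.
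\end{proof}

Let $K$ be one of $K^\rH_\rho$, $K^\rM_\rho$. It is non-decreasing in $t$, $r$ and $\rho$. By Lemma \ref{lem:G}(b), for $t\ge1$,
\begin{equation}\label{eq:K}
G(t,r)\le K(t,r),\qquad K(2t,2r)\le CK(t,r).
\end{equation}
Also $K^\rH_\rho(2^n,r)\le C\sum_{k=0}^{n-1}2^{(n-k)\rho}G(2^k,r)$. Hence, for every $\rho'>\rho$,
\begin{equation}\label{eq:Kmax}
K^\rH_\rho(2^n,r)\le C\max_{0\le k<n}2^{(n-k)\rho'}G(2^k,r),
\end{equation}
with $C$ independent of $n$ and $r$.

\subsection{A covariance form}
Let $U(dt,dx)=\PP(X_t\in dx)\,dt$ and write $U(f)=\int f\,dU$. Extend $X$ to negative times, keeping stationary independent increments. For a bounded Borel function $f:\R^+\times\R^d\to\R^d$ with compact support, consider
\[
Y_f(s)=\int_0^\infty f(\ell,X_{s+\ell}-X_s)\,d\ell,\qquad s\in\R.
\]
This process is stationary, bounded and has a finite range of dependence. With covariances summed over coordinates, set
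\[
\langle f,g\rangle=\int_\R\Cov\big(Y_f(0),Y_g(s)\big)\,ds=\lim_{t\to\infty}\frac1t\Cov\Big(\int_0^tY_f,\int_0^tY_g\Big).
\]
The second expression shows that this bilinear form is symmetric and \emph{non-negative}.

Say that $g$ has \emph{type} $(T,R)$ if it vanishes outside $\{0<t<2T,\ |x|\le R\}$ and $|g|\le1/(\sqrt T\,G(T,R))$. In that case $U(|g|)\le C/\sqrt T$, by Lemma \ref{lem:G}(b).

\begin{lemma}\label{lem:cov}
If $g$ has type $(T,R)$, then $\langle g,g\rangle\le C\sqrt T\,U(|g|)$ and, for every $f$,
\begin{align*}
\langle f,g\rangle={}&\iint u\,\big[f(u+\ell',z+y)-f(u,z)\big]\cdot g(\ell',y)\,U(du,dz)\,U(d\ell',dy)\\
&+O\big(\sqrt T\,U(|f|)\big).
\end{align*}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
The intervals $[0,\ell]$ and $[s,s+\ell']$ overlap when $-\ell'<s<\ell$, and otherwise they carry independent increments. Therefore
\begin{equation}\label{eq:J}
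\langle f,g\rangle=J-U(tf)\cdot U(g)-U(f)\cdot U(tg),
\end{equation}
where
\[
J=\E\iiint_{-\ell'<s<\ell}f(\ell,X_\ell)\cdot g(\ell',X_{s+\ell'}-X_s)\,ds\,d\ell\,d\ell'.
\]
The last term of \eqref{eq:J} is $O(\sqrt T\,U(|f|))$.

Consider the part of $J$ where $s+\ell'>\ell$. It requires $s\in(\ell-2T,\ell)$. Fix $\ell$ and $s$, and condition on the increments before time $\ell$. By Lemma \ref{lem:G}(a), the conditional expectation of $\int_{\ell'>\ell-s}|g(\ell',X_{s+\ell'}-X_s)|\,d\ell'$ is at most
\[
\frac{G(2T,2R)}{\sqrt T\,G(T,R)}\le\frac C{\sqrt T}.
\]
So this part is $O(\sqrt T\,U(|f|))$, even with absolute values inside the integral. The same bound holds for the part where $s<0$. For it, fix the right endpoint $s+\ell'\in(0,2T)$, condition on $(X_t)_{t\ge0}$, and integrate over $s$, using that $(-X_{-u})_{u\ge0}$ is an independent process with the same marginals as $X$.

In the remaining part, $0\le s\le\ell-\ell'=:u$. Then $X_\ell$ is the sum of $X_{s+\ell'}-X_s$ and an independent copy of $X_u$. Hence this part equals
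\[
\iint u\,f(u+\ell',z+y)\cdot g(\ell',y)\,U(du,dz)\,U(d\ell',dy).
\]
Subtracting $U(tf)\cdot U(g)$ gives the stated formula.

When $f=g$, stationarity allows us to exchange the two intervals, so $J$ is twice its part where $s+\ell'>\ell$. Together with \eqref{eq:J}, this gives the bound on $\langle g,g\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\ph$ be a doubling boundary and put $r_n=\ph(2^n)$, so that $r_n\le r_{n+1}\le\kappa r_n$. For $c>0$, define
\[
F_c=\bigcup_{n\ge1}\{t\in\cS_n:|X_t|\le cr_n\},\qquad \Sigma^*_\rho(c)=\sum_{n\ge1}\frac{m_n(cr_n)}{K^*_\rho(2^n,r_n)}.
\]
Since $r_n/\kappa\le\ph\le r_n$ on $\cS_n$, it follows from \eqref{eq:K} that
\begin{equation}\label{eq:disc}
F_{c/\kappa}\subset E(c\ph)\cap[1,\infty)\subset F_c,\qquad C^{-1}\Sigma^*_\rho(c/\kappa)\le I^*_\rho(c\ph)\le C\,\Sigma^*_\rho(c).
\end{equation}

\subsection{The formulas up to a constant in the boundary}
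The assumption $\ph(t)=O(\sqrt t)$ is not used in this subsection.

\begin{lemma}\label{lem:up}
If $\Sigma^\rH_\rho(2c)<\infty$, then $\Dimh F_c\le\rho$ a.s. If $\Sigma^\rM_\rho(2c)<\infty$, then a.s.\ $\pix_n(F_c)<2^{n\rho}$ for all large $n$.
\end{lemma}

\begin{proof}
For $0\le k<n$, cut $\cS_n$ into intervals of length $2^k$. By Lemma \ref{lem:G}(c), the expected number of them that meet $F_c$ is at most
\[
\frac{2\widetilde m_n}{G(2^k,cr_n)},\qquad\text{where }\widetilde m_n=m_n(2cr_n)+m_{n+1}(2cr_{n+1}).
\]
Choosing the best $k$ and using \eqref{eq:Kmax}, we get, for $\rho'>\rho$,
\[
\E\,\nu^n_{\rho'}(F_c)\le C\widetilde m_n/K^\rH_\rho(2^n,r_n).
\]
Taking instead $k=n-1$ and $k=0$, and noting that $G(1,cr_n)\ge G(1,cr_1)>0$, we get
\[
\E\big[1\wedge2^{-n\rho}\pix_n(F_c)\big]\le C\widetilde m_n\min\Big(\frac1{G(2^n,r_n)},\,2^{-n\rho}\Big)\le\frac{C\widetilde m_n}{K^\rM_\rho(2^n,r_n)}.
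\]
By \eqref{eq:K}, these bounds are summable under the respective hypotheses.
\end{proof}

\begin{lemma}\label{lem:low}
Put $\xi^\rH_n(E)=\nu^n_\rho(E)$ and $\xi^\rM_n(E)=1\wedge2^{-n\rho}|E\cap\cS_n|$. If $\Sigma^*_\rho(c)=\infty$, then $\sum_n\xi^*_n(F_{2\kappa c})=\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\xi_n=\xi^*_n(F_c)\in[0,1]$, $\Xi=\sum_n\xi_n$ and $Z=|F_c\cap\cS_n|$. We have $Z^2\le\xi_nW$, where $W$ is the double integral of Lemma \ref{lem:energy} if $*=\rH$, and $W=Z^2+2^{n\rho}Z$ if $*=\rM$. In both cases, Lemma \ref{lem:G}(d) gives $\E W\le Cm_n(cr_n)K^*_\rho(2^n,r_n)$. Since
\[
m_n(cr_n)^2=(\E Z)^2\le\E\xi_n\;\E W,
\]
we obtain $\E\,\Xi\ge C^{-1}\Sigma^*_\rho(c)=\infty$.

We conclude by a restart argument of Khas'minskii's type. For $x>0$, let $\sigma$ be the first $n$ with $\xi_1+\dots+\xi_n>x$, and let $\tau=\inf\{t\ge2^\sigma:t\in F_c\}$. This is a stopping time. If $\tau=\infty$, then $\Xi\le x+1$. If $\tau<\infty$, then $\Xi>x$, and $\tau\in F_c$ by right-continuity. In that case, let $j$ be such that $\tau\in\cS_j$, and let $F'$ be the set $F_{2\kappa c}$ of the process $X'=X_{\tau+\cdot}-X_\tau$.

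If $n\ge j+2$ and $t\in F_c\cap\cS_n$, then $t-\tau\in\cS_{n-1}\cup\cS_n$ and $|X'_{t-\tau}|\le2cr_n\le2\kappa cr_{n-1}$. Thus $t-\tau\in F'$. A translate of an integer interval lies in an integer interval at most twice as long, so
\[
\xi_n\le2^\rho\big(\xi^*_{n-1}(F')+\xi^*_n(F')\big).
\]
Hence $\Xi\le x+3+2^{\rho+1}\Xi'$, where $\Xi'=\sum_n\xi^*_n(F')$. Given the past at $\tau$, the variable $\Xi'$ has the law of $\sum_n\xi^*_n(F_{2\kappa c})$.

If this last sum were finite with positive probability, there would be $b<\infty$ and $\theta<1$ such that $\PP(\Xi>x+b)\le\theta\,\PP(\Xi>x)$ for all $x>0$. This contradicts $\E\,\Xi=\infty$.
\end{proof}

Divergence of $\sum_n\xi^\rM_n(E)$ implies $\Den E\ge\rho$. So the two lemmas and \eqref{eq:disc} give, with $A=2\kappa^2$, almost surely,
\begin{equation}\label{eq:sand}
\begin{gathered}
\Delta_\rH(\ph/A)\le\Dimh E(\ph)\le\Delta_\rH(A\ph),\\
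\Delta_\rM(\ph/A)\le\Den E(\ph)\le\Dimum E(\ph)\le\Delta_\rM(A\ph).
\end{gathered}
\end{equation}
With $\rho=0$, they also show that $F_c$ is a.s.\ bounded if $\Sigma^\rM_0(2c)<\infty$, and that $F_{2\kappa c}$ is a.s.\ unbounded if $\Sigma^\rM_0(c)=\infty$. Therefore \eqref{eq:H}--\eqref{eq:esc} all follow from the property
\begin{equation}\label{eq:star}
\text{for each $*$ and $\rho\ge0$, the convergence of $\Sigma^*_\rho(c)$ does not depend on $c$.}\tag{$\star$}
\end{equation}

The rest of the section proves \eqref{eq:star} when $\ph(t)=O(\sqrt t)$. It is trivial if $X\equiv0$. Otherwise, after reducing $d$, we may assume that $X$ does not live in a proper linear subspace.

\subsection{Hollow scales are rare}
Fix
\[
\delta=\frac1{2\kappa^2},\qquad\text{an integer }p\ge\frac{21d}{\delta^2},\qquad\eta=\frac12\Big(\frac34\Big)^p,
\]
and a number $L\ge1$, to be chosen later. Constants in this subsection may depend on these parameters. To $T=2^n$, $n\ge2$, and $R>0$, associate the measure
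\[
\mu(\cdot)=\frac1{G(T,R)}\int_{T/4}^{2T}\PP\big((t/T,X_t/R)\in\cdot\,\big)\,dt
\]
and the \emph{mass}
\[
a=\mu\big(\tfrac12\le t<1,\ |x|\le\tfrac12\big)=\frac{m_n(R/2)}{G(T,R)}\le1.
\]

\begin{definition}
The pair $(T,R)$ is \emph{hollow} if $\mu(|x|\le\delta)\le\eta a$ and $\mu(|x|\le2)\le La$.
\end{definition}

The first condition says that, at times of order $T$, the process spends much less time near the center of the ball than in the ball.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[\frac12,1]$ and supported in $[\frac13,\frac32]$. Let $h(x)=(1-|x|^2)_+^p$ and $\psi(t,x)=\chi(t)h(x)x$, which is of class $C^2$. To a hollow pair we attach a function of type $(T,R)$ and two symmetric matrices:
\[
f(t,x)=\frac{\psi(t/T,x/R)}{\sqrt T\,G(T,R)},\qquad D=\int\chi(t)h(x)\,xx^{\mathsf T}d\mu,\qquad V=\int t\,\nabla_x\psi\,d\mu.
\]
The matrix $D$ is non-negative, and $U(|f|)\le La/\sqrt T$. We have $\int\chi h\,d\mu\ge(3/4)^pa=2\eta a$. So hollowness gives
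\begin{equation}\label{eq:trD}
\delta^2\eta a\le\frac{\delta^2}2\int\chi h\,d\mu\le\tr D\le La.
\end{equation}
In the order of symmetric matrices,
\[
\nabla_x\psi=\chi\,\big(h\,\mathrm{Id}-2p(1-|x|^2)_+^{p-1}xx^{\mathsf T}\big)\le\chi h\,\big(\mathrm{Id}-2p\,xx^{\mathsf T}\big).
\]
Using \eqref{eq:trD} and the support of $\chi$, we deduce that
\begin{equation}\label{eq:V}
V\le\frac3{\delta^2}(\tr D)\,\mathrm{Id}-\frac{2p}3D.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $(T,R)$ be hollow, and let $g$ have type $(T',R')$, with $T'\le T/32$ and $R'\le R$. Put $\Gamma(g)=U(xg^{\mathsf T})$. Then
\[
\Big|\langle f,g\rangle-\frac{\sqrt T}R\tr\big(V\Gamma(g)\big)\Big|\le Ca\Big(\sqrt{\frac{T'}T}+\sqrt{\frac T{T'}}\Big(\frac{R'}R\Big)^2\Big).
\]
\end{lemma}

\begin{proof}
The error term in Lemma \ref{lem:cov} is $O(a\sqrt{T'/T})$. For $\ell'<2T'$ and $|y|\le R'$, Taylor's formula gives
\[
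\big|f(u+\ell',z+y)-f(u,z)-\nabla_xf(u,z)y\big|\le\frac{C}{\sqrt T\,G(T,R)}\Big(\frac{T'}T+\Big(\frac{R'}R\Big)^2\Big),
\]
and the left side vanishes unless $T/4\le u<2T$ and $|z|\le2R$. This region has $U$-measure at most $La\,G(T,R)$. Multiply by $u\,|g(\ell',y)|$, integrate, and use $U(|g|)\le C/\sqrt{T'}$: the result is within the stated bound. The linear term contributes $\tr\big(U(t\nabla_xf)\,\Gamma(g)\big)$, and $U(t\nabla_xf)=(\sqrt T/R)V$.
\end{proof}

The following estimate is the core of the proof.

\begin{proposition}\label{prop:hollow}
There are $C$ and $R_1$ with the following property. Let $\lambda>0$, and let $(2^n,R_n)$, $n\in\cN$, be hollow pairs with masses $a_n$, such that $R_n\ge R_1$ and $\lambda\le R_n2^{-n/2}<2\lambda$. Then
\[
\sum_{n\in\cN}a_n\le C\min(1,\lambda^2).
\]
\end{proposition}

\begin{proof}
We may assume that $\cN$ is finite and lies in one residue class modulo $5$. Write $f_n,D_n,V_n$ for the attached objects, and put
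\[
\lambda_n=R_n2^{-n/2},\qquad\Phi=\sum_{n\in\cN}f_n,\qquad S=\sum_{n\in\cN}\tr D_n\asymp\sum_{n\in\cN}a_n.
\]
By Lemma \ref{lem:cov}, $\langle f_n,f_n\rangle\le Ca_n$. For $n'<n$ in $\cN$, we have $R_{n'}/R_n\le2\cdot2^{-(n-n')/2}\le1$ and $\Gamma(f_{n'})=\lambda_{n'}D_{n'}$. Moreover $\lambda_{n'}/\lambda_n\in[\frac12,2]$ and $\tr(D_nD_{n'})\ge0$. So Lemma \ref{lem:cross} and \eqref{eq:V} give
\[
\langle f_n,f_{n'}\rangle\le\frac6{\delta^2}\tr D_n\tr D_{n'}-\frac p3\tr(D_nD_{n'})+Ca_n2^{-(n-n')/2}.
\]
Since $\tr\big((\sum_nD_n)^2\big)\ge S^2/d$ and $\tr(D_n^2)\le L\tr D_n$, we also have
\[
\sum_{n\ne n'}\tr(D_nD_{n'})\ge\frac{S^2}d-LS.
\]
Summing and recalling the choice of $p$, we obtain
\begin{equation}\label{eq:key}
0\le\langle\Phi,\Phi\rangle\le CS+\Big(\frac6{\delta^2}-\frac p{3d}\Big)S^2\le CS-S^2.
\end{equation}
Thus $S\le C$.

It remains to improve this when $\lambda\le\frac12$, in which case $\lambda_n\le1$. Choose $R_0$ so large that
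\[
\Theta=\int_1^2\E\big[X_tX_t^{\mathsf T};|X_t|\le R_0\big]\,dt
\]
is invertible. This is possible, because otherwise some $e\ne0$ would satisfy $e\cdot X_t=0$ a.s.\ for a.e.\ $t\in(1,2)$, and hence for all $t$. For a small fixed $\epsilon>0$, the function
\[
g(t,x)=\epsilon\,\ind_{\{1<t<2,\ |x|\le R_0\}}\Theta^{-1}x
\]
has type $(1,R_0)$, and $\Gamma(g)=\epsilon\,\mathrm{Id}$. By \eqref{eq:V}, $\tr V_n\le-\tr D_n$. If $R_1\ge\max(R_0,6)$, then $2^n\ge R_n^2\ge32$, so Lemma \ref{lem:cross} applies. As $2^{-n/2}\le1/(\lambda_nR_n)$, it gives, for $R_1$ large enough,
\[
\langle f_n,g\rangle\le-\frac\epsilon{\lambda_n}\tr D_n+\frac{CR_0^2\,a_n}{\lambda_nR_n}\le-\frac\epsilon{4\lambda}\tr D_n.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:key},
\[
\Big(\frac{\epsilon S}{4\lambda}\Big)^2\le\langle\Phi,\Phi\rangle\langle g,g\rangle\le CS.
\]
Hence $S\le C\lambda^2$.
\end{proof}

\subsection{Removing the constant}
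Fix $*$ and $\rho$, and drop them from the notation. If $\ph$ is bounded, then \eqref{eq:star} follows from Lemma \ref{lem:G}(b), because $r_n\asymp1$ and $1/K(2^n,r_n)$ is non-increasing. So assume that $r_n\to\infty$. Since $\ph$ may be replaced by any constant multiple, it suffices to show that $\Sigma(1)<\infty$ implies $\Sigma(\kappa^{l_0})<\infty$ for every integer $l_0\ge1$.

For integers $n\ge1$ and $l\ge0$, put
\[
\alpha(n,l)=\frac{m_n(\kappa^lr_n)}{G(2^n,\kappa^lr_n)}\le1,\qquad w_n=\frac{G(2^n,r_n)}{K(2^n,r_n)}\le1.
\]
For each fixed $l$, we have $\Sigma(\kappa^l)\asymp\sum_nw_n\alpha(n,l)$. Since $w_{n+1}\asymp w_n$, there is $M\ge2$ such that $w_n\le(M/2)^{|n-n'|}w_{n'}$ for all $n,n'$. Let $\beta\in(0,1/\kappa]$, to be chosen below. Call $(n,l)$ a \emph{peak} if
\[
M^{-|n'-n|}\beta^{l'}\alpha(n',l')\le\beta^l\alpha(n,l)\qquad\text{for all }n'\ge1,\ l'\ge0.
\]
For each $n_0$, the function $(n,l)\mapsto M^{-|n-n_0|}\beta^l\alpha(n,l)$ attains its maximum. By the triangle inequality, any maximizer is a peak. Comparing the maximum with the value at $(n_0,l_0)$ and summing over $n_0$, we find
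\begin{equation}\label{eq:peaks}
\beta^{l_0}\sum_{n_0}w_{n_0}\alpha(n_0,l_0)\le3\sum_{(n,l)\text{ peak}}\beta^lw_n\alpha(n,l).
\end{equation}

Let $(n,l)$ be a peak with $n\ge2$ and $l\ge1$. Take $T=2^n$ and $R=2\kappa^lr_n$. The mass of this pair satisfies $a\asymp\alpha(n,l)$. For $|n'-n|\le1$,
\[
\delta R\le\kappa^{l-1}r_{n'}\le R,\qquad2R\le\kappa^{l+3}r_{n'}\le\kappa^4R.
\]
Lemma \ref{lem:G}(b) and the definition of a peak therefore give
\begin{align*}
\mu(|x|\le\delta)&\le C\sum_{|n'-n|\le1}\alpha(n',l-1)\le C_1\beta a,\\
\mu(|x|\le2)&\le C\sum_{|n'-n|\le1}\alpha(n',l+3)\le C_1\beta^{-3}a,
\end{align*}
where $C_1\ge1$ depends only on $d,\kappa,M$. We now fix $\beta=\min(1/\kappa,\eta/C_1)$ and $L=C_1\beta^{-3}$. Then $(T,R)$ is hollow.

Choose $n_1\ge2$ with $r_{n_1}\ge R_1$. In \eqref{eq:peaks}, the peaks with $l=0$ contribute at most $C\Sigma(1)$, and those with $n<n_1$ contribute at most $n_1\sum_l\beta^l$. Group the other peaks according to the integer $i\in\mathbb Z$ for which
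\[
2^i\le2\kappa^lr_n2^{-n/2}<2^{i+1}.
\]
Since $\kappa\ge2$, each group contains at most one peak for each $n$. Since $r_n\le C2^{n/2}$, a peak of the $i$-th group satisfies $\beta^l\le\kappa^{-l}\le C\min(1,2^{-i})$. This is the only use of the bound $\ph(t)=O(\sqrt t)$. By Proposition \ref{prop:hollow}, these peaks contribute at most
\[
C\sum_{i\in\mathbb Z}\min(1,2^{-i})\min(1,4^i)<\infty.
\]
This proves \eqref{eq:star}, and with it Theorem \ref{main}. \qed

\begin{remark}
For a constant boundary and any L\'evy process, all three dimensions equal $\theta=\limsup_{t\to\infty}\log G(t,1)/\log t$. Indeed, take $\ph=1$, as \eqref{eq:star} allows. Then $K^\rH_\rho\ge C^{-1}K^\rM_\rho$, and $\Sigma^\rM_\rho(1)<\infty$ for $\rho>\theta$. If $0<\rho<\rho'<\theta$, the sequence $2^{-n\rho'}G(2^n,1)$ exceeds all its previous values infinitely often. For such $n$, we have $m_n(1)\ge(1-2^{-\rho'})G(2^n,1)$, while $K^\rH_\rho(2^n,1)\le CG(2^n,1)$ by \eqref{eq:Kmax}. So $\Sigma^\rH_\rho(1)=\infty$.
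\end{remark}

\section{Proof of Theorem \ref{main2}: boundaries above the square root}\label{sec:main2}

\subsection{Proof of (i)}
By symmetry, $X_t$ has the law of $Y-Y'$, where $Y,Y'$ are independent copies of $X_{t/2}$. Tile $\R^d$ by cubes $Q$ of diameter $r$, and put $\pi_Q=\PP(Y\in Q)$. Then
\[
\PP(|X_t|\le2r)\le\sum_{\mathrm{dist}(Q,Q')\le2r}\pi_Q\pi_{Q'}\le C\sum_Q\pi_Q^2\le C\,\PP(|X_t|\le r).
\]
This gives \eqref{eq:star}.

\subsection{Proof of (ii)}
If $\ga'<\ga<\ga''$ and $A$ is any constant, then $A\ph_{\ga'}\le\ph_\ga\le\ph_{\ga''}/A$ for large $t$. Applying \eqref{eq:sand} to $A\ph_{\ga'}$ and to $\ph_{\ga''}/A$, each with its own constant $A$, we see that each dimension of $E_\ga$ lies a.s.\ between $\Delta_*(\ph_{\ga'})$ and $\Delta_*(\ph_{\ga''})$. So $\ga\mapsto\Delta_*(\ph_\ga)$ is non-decreasing, and the formulas hold at its points of continuity.

\subsection{Proof of (iii)}
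We build a process whose drift turns by a right angle at each of a sparse sequence of scales, grazing the boundary at each turn. Fix exponents with
\[
\max(\tfrac12,2\ga-1)<b'<b<\ga,\qquad\theta=\tfrac12(\ga+b)<\ga.
\]
Let $u_k$ be alternately the two unit coordinate vectors of $\R^2$. Define inductively $v_1=u_1$ and
\[
v_{k+1}=(T_k^{\ga-1}-T_k^{b-1})u_{k+1},\qquad y_k=T_k(v_{k+1}-v_k),
\]
where $T_k$ is chosen so large that
\[
\log T_k\ge|v_k|^{-1}+\sum_{i<k}|y_i|^2/T_i,\qquad\text{and }T_k\ge T_{k-1}^4\text{ if }k\ge2.
\]
With independent Poisson processes $N^k$ of rates $1/T_k$, set
\[
X_t=v_1t+\sum_ky_kN^k_t.
\]
This is a compound Poisson process with drift. Since $\sum_k|v_k|<\infty$, we have $\E|X_t|\le Ct$. Hence $G(t,t^\ga)\ge C^{-1}t^\ga$ for $t\ge1$.

For large $n$, let $k$ be defined by $T_k\le4^n<T_{k+1}$. Let $\Omega_n$ be the event that some $N^i$ with $i>k$ jumps before time $2^n$, or that the martingale $\sum_{i<k}y_i(N^i_t-t/T_i)$ exceeds $2^{nb'}$ in norm before that time. By Doob's inequality,
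\[
\PP(\Omega_n)\le C2^{-n}+Cn2^{n(1-2b')},\qquad\text{so that}\quad\sum_n\PP(\Omega_n)^{1/2}<\infty.
\]
Outside $\Omega_n$, for $t\in\cS_n$ and $N=N^k_t$,
\begin{equation}\label{eq:ex}
X_t=(t-NT_k)v_k+N(T_k^\ga-T_k^b)u_{k+1}+O(t^{b'}),
\end{equation}
and the first two terms are orthogonal.

Suppose moreover that $|X_t|\le ct^\ga$ with $c\le1$, and that $n$ is large. The first coordinate in \eqref{eq:ex} gives $|t-NT_k|\le2t^\ga\log T_k=o(t)$. So $N\ge1$ and $t\sim NT_k$. The second then gives $N^{1-\ga}\le c+o(1)$. This is impossible if $c<1$, and forces $N=1$ if $c=1$. In the latter case $t^\ga=T_k^\ga+o(T_k^b)$, because $b>2\ga-1$. Then \eqref{eq:ex} yields $(t-T_k)^2|v_k|^2\le(2+o(1))T_k^{2\theta}$, whence
\begin{equation}\label{eq:chord}
|t-T_k|\le2T_k^\theta\log T_k.
\end{equation}
Conversely, if $N=1$ and $|t-T_k|\le T_k^\theta$, then \eqref{eq:ex} gives
\[
|X_t|\le T_k^\ga-(\tfrac12+o(1))T_k^b\le t^\ga.
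\]
The events $\{N^k_{T_k/2}=N^k_{2T_k}=1\}$ are independent and have the same positive probability. By the Borel--Cantelli lemmas, almost surely,
\[
\liminf_{t\to\infty}|X_t|/t^\ga=1,\qquad\Den E_\ga\ge\theta>0.
\]

On the other hand, $I^\rM_0(\ph_\ga)<\infty$. Indeed, by Lemma \ref{lem:G}(d), the second moment of $|E_\ga\cap\cS_n|$ is at most $CG(2^n,2^{n\ga})^2$. So $\Omega_n$ contributes at most $C\PP(\Omega_n)^{1/2}$ to the integral over $\cS_n$. By \eqref{eq:chord}, the complementary events contribute at most $C+C\sum_kT_k^{\theta-\ga}\log T_k<\infty$ in total. Thus $\Delta_\rM(\ph_\ga)=0$, and both \eqref{eq:M} and \eqref{eq:esc} fail. \qed

\section{Proof of Theorem \ref{main3}: fractional Brownian motion}\label{sec:main3}

Denote the process by $B$ and put $\e_n=\e(2^n)$. Then $\e_n\ge C^{-1}2^{-nH}$, and $\frac12\e_{n-1}\le\e(t)\le2\e_n$ on $\cS_n$. So $q$ is the exponent of convergence of $\sum_n\e_n^s$, and the limit superior in the theorem equals $\limsup_nn^{-1}\log_2\e_n$. Let $\zeta\in(0,1)$.

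\subsection{Upper bounds}
As in \cite{SY,NPS}, cut $\cS_n$ into intervals of a common integer length $\asymp2^n\e_n^{1/H}$. If $\e_n<1$, scaling shows that such an interval, with left endpoint $a$, meets $E(\ph)$ with probability at most
\[
\PP\big(|B_a|\le C2^{nH}\e_n^{1-\zeta}\big)+\PP\Big(\sup_{[0,1]}|B|>\e_n^{-\zeta}\Big)\le C\e_n^{1-\zeta}.
\]
Here we used that the supremum has moments of all orders. The final bound is trivial if $\e_n=1$. Hence
\[
\E\,\nu^n_{1-H+Hs}(E(\ph))\le C\e_n^{s-\zeta},\qquad\E\pix_n(E(\ph))\le C2^n\e_n^{1-\zeta}.
\]
Sum the first bound, apply Markov's inequality and the Borel--Cantelli lemma to the second, and let $\zeta\to0$. As $\Dimh\le1$ always, both upper bounds follow.

\subsection{Lower bounds}
Fix $0<\alpha<1-H$ and $0<H'<H$. Almost surely, $B$ is locally H\"older of order $H'$, and its zero set in $[0,1]$ has ordinary Hausdorff dimension $1-H$ (see \cite[Chapter 18]{Kahane} and \cite{MP}). By Frostman's lemma, there are an integer $j$ and $M\ge2$ such that the following event has probability at least $1-\zeta$:
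\begin{itemize}
\item $|B_t-B_s|\le M|t-s|^{H'}$ on $[0,2]$;
\item the zeros of $B$ in $[2^{-j},1]$ carry a probability measure $\sigma$ with $\sigma(Q)\le M|Q|^\alpha$ for all intervals $Q$.
\end{itemize}
For $n>j$, let $\cA_n$ be the same event for the process $2^{-nH}B_{2^nt}$, and let
\[
z_n=\big(2^{-jH}\e_{n-j}/M\big)^{1/H'}<1.
\]
On $\cA_n$, convolve $\sigma$ with the uniform law on $[0,z_n]$. If $t$ is in the support of the resulting measure, then $|B_{2^nt}|\le2^{nH}Mz_n^{H'}\le\ph(2^{n-j})$, so $2^nt\in E(\ph)$. This measure has density at most $Mz_n^{\alpha-1}$, and it gives mass at most $M|Q|^\alpha$ to each interval $Q$. So it gives mass at most $Mz_n^{\alpha-\rho}|Q|^\rho$, for every $\rho\in[\alpha,1]$. Therefore, on $\cA_n$,
\begin{equation}\label{eq:fbm}
\sum_{i=n-j+1}^{n+1}\nu^i_\rho(E(\ph))\ge\frac{z_n^{\rho-\alpha}}{2M},\qquad|E(\ph)\cap[0,2^{n+1}]|\ge\frac{2^nz_n^{1-\alpha}}M.
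\end{equation}

If $\rho=\alpha$ or $\rho<\alpha+H'q$, then $\sum_nz_n^{\rho-\alpha}=\infty$. It follows that $\sum_nz_n^{\rho-\alpha}\ind_{\cA_n}=\infty$ with probability at least $1-\zeta$, by a Jeulin-type argument as in \cite{NPS}. Indeed, if this sum were bounded on an event $\cA$ with $\PP(\cA)>\zeta$, its expectation over $\cA$ would be at least $(\PP(\cA)-\zeta)\sum_nz_n^{\rho-\alpha}=\infty$. Thus $\Dimh E(\ph)\ge1\wedge(\alpha+H'q)$ with probability at least $1-\zeta$.

Along any fixed subsequence, $\cA_n$ occurs infinitely often with probability at least $1-\zeta$. With that probability, \eqref{eq:fbm} gives
\[
\Den E(\ph)\ge1+\frac{1-\alpha}{H'}\limsup_n\frac{\log_2\e_n}n.
\]
Let $\zeta\to0$, and then $\alpha\to1-H$ and $H'\to H$. \qed

\section{Concluding remark}

Some restriction is also needed for the Hausdorff formula \eqref{eq:H}. If $B$ is a real Brownian motion and $X_t=(t,B_t)$, then $E_1$ coincides after time $1$ with the zero set of $B$. Its dimension is $\frac12$ by \cite{SY}, whereas $\Delta_\rH(\ph_1)=0$. We do not know whether \eqref{eq:H} can fail for some $\ga\in(\frac12,1)$, whether the example of Theorem \ref{main2}(iii) has an analog in $d=1$, or whether the doubling condition can be removed from Theorem \ref{main}.

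\end{document}
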